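\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}{Example}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}

\begin{document}

\title{Expansion thresholds for multidimensional beta transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how strongly an affine map, reduced modulo a lattice in $\R^m$, must
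expand in order to have a unique absolutely continuous invariant probability,
equivalent to Lebesgue measure. When the fundamental domain is a cube, we prove
that expansion by a factor $19$ is enough in every dimension. The previous bound
was $1+\sqrt m$.

For a general parallelepiped, Akiyama and Caalim obtained the bound $m+1$ under
a covering hypothesis. We show that their bound is optimal up to an additive
error $1+o(1)$, and that uniqueness itself can fail when the expansion is about
$m/2$.
\end{abstract}

\maketitle

\section{Introduction}

The ergodic theory of beta transformations, which goes back to R\'enyi
\cite{Re} and Parry \cite{Pa}, owes a great deal to the fact that a point cuts
an interval into only two pieces. If $\beta>2$, the image of a short interval
under $x\mapsto \beta x+b \bmod 1$ contains an interval longer than the original
one, and after some iterations it covers everything. In dimension $m$ a small
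set may be cut into $2^m$ pieces in a single step, and the outcome of this
competition between stretching and cutting is much less clear. The general
theory \cite{Bu,Sa,Ts} provides a finite, non-zero number of ergodic absolutely
continuous invariant probability measures (\emph{acims}). It does not say that
there is only one, nor that their supports fill the space.

The maps in question are
\begin{equation}\label{map}
	T:X\to X,\qquad T(x)=Bx+b \bmod \Z^m,
\end{equation}
where $X$ is a translate of $[0,1)^m$, $b\in\R^m$, and $B$ is a real matrix
whose eigenvalues lie outside the unit circle. We identify $X$ with $\T^m$ when
convenient, although $T$ is discontinuous on $\T^m$ unless $B$ has integer
entries. If $B$ multiplies some Euclidean norm by a constant $\beta$, then $T$
is called a \emph{rotational beta transformation}. In orthonormal coordinates
for that norm it is a similarity of ratio $\beta$, reduced modulo a lattice to
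the parallelepiped spanned by a basis of the lattice.

Akiyama and Caalim \cite{AC1} found bounds on $\beta$ which give a unique acim,
equivalent to Lebesgue measure, in the plane, and they raised the problem of
improving these bounds. In \cite{AC2} they obtained the bound $m+1$ in dimension
$m$, under a covering hypothesis recalled below, and observed that it is optimal
for $m=1$. For maps which expand the standard norm, Buzzi \cite{Bu} had obtained
uniqueness when the expansion exceeds $1+\sqrt m$; see also \cite{LLVZ}. To our
knowledge these are the best general bounds, and it was not known whether either
of them has to grow with $m$.

\begin{prob}
	How much expansion guarantees that $T$ has a unique acim and that this
	measure is equivalent to Lebesgue measure? In particular, how does the
	answer depend on the dimension?
\end{prob}

The following known example (see \cite{AC2}) shows that the answer is at least
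two.

\begin{ex}\label{symmetric}
	Let $1<\beta<2$ and $T(x)=\beta x \bmod \Z^m$ on
	$X=[-\frac12,\frac12)^m$. The points whose first coordinate has modulus at
	least $1-\beta/2$ form a forward invariant set. Its measure is neither zero
	nor one, so $T$ has no ergodic invariant measure equivalent to Lebesgue
	measure.
\end{ex}

We show that the answer depends on the shape of the fundamental domain. It is
bounded for cubes, and it is $m+O(1)$ for general parallelepipeds. Write
$|\cdot|$ for the standard Euclidean norm and $|\cdot|_\infty$ for the maximum
norm.

\begin{theorem}\label{thm-A}
	Let $m\geq1$ and let $T$ be given by \eqref{map}. Suppose that
	\begin{equation}\label{nineteen}
		|Bv|\geq 19\,|v| \quad\text{for every } v\in\R^m.
	\end{equation}
	If $D\subset X$ is a ball of radius $r$, then $T^n(D)=X$ for every
	$n\geq 200\log(\sqrt m/r)$.
\end{theorem}

Thus $T$ is \emph{topologically exact}. The matrix $B$ need not be a
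similarity, and there is no condition on $b$. The measure theoretic statement
follows by standard arguments.

\begin{corA}
	If \eqref{nineteen} holds, then $T$ has a unique acim $\mu$. Its density
	is bounded away from zero, and the iterates of every absolutely continuous
	probability converge to $\mu$ in total variation.
\end{corA}

In particular this applies to every rotational beta transformation with
$\beta\geq19\chi$, where $\chi$ is the condition number of the lattice basis.

The factors $1+\sqrt m$ and $m+1$ both measure how much of its radius a ball may
lose when it is cut by $m$ hyperplanes, mutually orthogonal in the first case
and arbitrary in the second. For balls this loss is real (see
Section~\ref{example}). We follow a class of polytopes instead, and use the
recent solution of the Koml\'os conjecture by Guo, Fang and Lu \cite{GFL} to
select a piece which is smaller only by an absolute factor. The same theorem
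shows that a large enough polytope of this class meets every translate of
$\Z^m$. The technique of proving exactness by applying a lattice point theorem
to lifted images of an open set appears in \cite{AR}, where Blichfeldt's theorem
is applied to smooth endomorphisms of $\T^2$.

\subsection{General parallelepipeds}
Let $T$ be a rotational beta transformation and measure distances in a Euclidean
norm which $B$ multiplies by $\beta$. The \emph{width} $w(X)$ is the least
distance between two parallel hyperplanes enclosing $X$. For $\theta>0$ consider
the following property.
\begin{itemize}
	\item[$(S_\theta)$] For every $z\in X$ there is $n$ such that every point of
	$\R^m$ lies within distance $\theta\,w(X)$ of $T^{-n}(z)+\Z^m$.
\end{itemize}
It becomes stronger as $\theta$ decreases. Property (S) of \cite{AC2} is
$(S_{\beta/2})$. The main theorem of \cite{AC2}, which rests on Bang's plank
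theorem \cite{Ba}, states that if (S) holds and $\beta\geq m+1$, then $T$ has a
unique acim and this acim is equivalent to Lebesgue measure.

\begin{theorem}\label{thm-B}
	Let $q\geq4$, $N\geq1$ and $m\geq N(q-1)+1$ be integers, and let
	$\theta>0$. There is a rotational beta transformation $T$ in dimension $m$
	such that
	\begin{enumerate}[label=\rm{\alph*)}]
		\item $q-(q-1)^{2-m}<\beta<q$;
		\item $T$ satisfies $(S_\theta)$;
		\item there are pairwise disjoint non-empty open sets
		$U_0,\dots,U_{N-1}$, of total measure less than one, with
		$T(U_l)\subset U_l$ for every $l$. Each of them carries an acim.
	\end{enumerate}
\end{theorem}

Taking $(q,N)=(m,1)$ and $(q,N)=(\lfloor (m+1)/2\rfloor,2)$, we get:

\begin{corB}
	For $m\geq4$, the bound $m+1$ in the theorem of Akiyama and Caalim cannot
	be replaced by $m-(m-1)^{2-m}$. For $m\geq7$ there are rotational beta
	transformations with $\beta>(m-1)/2$ which satisfy {\rm (S)} and have more
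	than one acim.
\end{corB}

Theorem~\ref{thm-B} also shows that \eqref{nineteen} cannot be replaced by a
dimension-free lower bound on the moduli of the eigenvalues of $B$. Its proof
does not use \cite{GFL}.

We do not determine the exact thresholds. For cubes the optimal constant lies
between $2$ and $19$, for general parallelepipeds a gap of length $1+o(1)$
remains, and we do not improve the planar bounds of \cite{AC1,AC2}.

\section{Some preliminaries}

In this section $T$ is any map of the form \eqref{map}. Translating $X$ only
changes $b$, so we take $X=[0,1)^m$ here and in Section~\ref{proof-A}. The
transfer operator
\[
	\cL\varphi(y)=|\det B|^{-1}\sum_{T(x)=y}\varphi(x)
\]
sends probability densities to probability densities and does not increase the
$L^1$ norm. The densities which it fixes are those of the acims.

Call a probability density \emph{simple} if it is almost everywhere equal to a
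finite sum $\sum_i c_i 1_{K_i}$, where $c_i>0$ and the sets $K_i\subset X$ are
open and convex. We say that it has \emph{perimeter at most $S$} if the sum can
be chosen with $\sum_i c_i\area(\partial K_i)\leq S$. Simple densities are dense
among all densities. The next lemma is a form of the Lasota--Yorke inequality.
The argument is well known (compare \cite{Bu,Sa,Ts}), and we include it in the
form that we need.

\begin{lemma}\label{LY}
	There are $p\geq1$ and $C_0>0$ such that, if $\varphi$ is simple with
	perimeter at most $S$, then $\cL^p\varphi$ is simple with perimeter at most
	$S/2+C_0$.
\end{lemma}

\begin{proof}
	A \emph{cylinder} of order $p$ is a non-empty set of the form
	\[
		\{x: B^jx+b_j\in(0,1)^m \text{ for } 0\leq j\leq p\},
	\]
	where $b_0=0$ and $b_{j+1}\in Bb_j+b+\Z^m$. There are finitely many of them.
	They are disjoint, open and convex, they cover almost all of $X$, and $T^p$
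	is affine on each one.

	Fix $x\in\overline X$ and consider the $(p+1)m$ hyperplanes through $x$
	whose normals are the rows of $B^0,\dots,B^p$. They divide $\R^m$ into at
	most $N_p=((p+1)m+1)^m$ regions. A cylinder whose closure contains $x$
	contains all points of one of these regions that are close enough to $x$.
	Hence some neighbourhood of $x$ meets at most $N_p$ cylinders. By
	compactness, there is $\delta>0$ such that every cube of side $\delta$ meets
	at most $N_p$ cylinders.

	Let $K\subset X$ be open and convex, and cut it along the coordinate grid of
	mesh $\delta$. In each coordinate direction, the areas of the parallel
	sections of $K$ form a unimodal function bounded by
	$\frac12\area(\partial K)$. The sections on the grid in that direction
	therefore have total area at most $\frac12\area(\partial K)+\vol(K)/\delta$.
	So the boundaries of the pieces have total area at most
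	$(m+1)\area(\partial K)+2m\vol(K)/\delta$.

	Intersecting the pieces with the cylinders multiplies this bound by at most
	$N_p$, because boundary area is monotone on convex sets. Finally, $B^p$
	multiplies areas by at most $|\det B|^p\|B^{-p}\|_\op$, while $\cL^p$
	divides the coefficients by $|\det B|^p$. Thus $\cL^p\varphi$ is simple with
	perimeter at most
	\[
		N_p\|B^{-p}\|_\op\big((m+1)S+2m/\delta\big).
	\]
	Since $N_p$ grows polynomially and $\|B^{-p}\|_\op$ decays exponentially, it
	suffices to take $p$ large.
\end{proof}

\begin{lemma}\label{existence}
	If $U\subset X$ is a Borel set with non-empty interior and $T(U)\subset U$,
	then some acim gives full measure to $U$.
\end{lemma}

\begin{proof}
	Let $\varphi$ be the uniform density on a ball in $U$. The functions
	$\frac1n\sum_{j<n}\cL^{jp}\varphi$ vanish outside $U$ and, by
	Lemma~\ref{LY}, have uniformly bounded variation. A subsequence converges in
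	$L^1$ to a density $h_0$ with $\cL^ph_0=h_0$. Then
	$\frac1p\sum_{j<p}\cL^jh_0$ is an invariant density vanishing outside $U$.
\end{proof}

\section{Proof of Theorem~\ref{thm-A}}\label{proof-A}

We first describe the sets whose growth will be followed. For a real matrix $M$
with $m$ columns and any number of rows, put
\[
	\Pi(M)=\{v\in\R^m: |Mv|_\infty<1\}.
\]
We say that $E\subset\R^m$ is \emph{$\lambda$-wide} if it contains a translate of
$\Pi(M)$ for some $M$ with $\|M\|_\op\leq\lambda$, the operator norm being the
Euclidean one. Small values of $\lambda$ correspond to large sets. The cube $X$
is $2$-wide and a ball of radius $r$ is $(\sqrt m/r)$-wide. Throughout this
section
\[
	\kappa=3\sqrt{2\pi}<8.
\]

\begin{lemma}\label{wide}
	Let $E\subset\R^m$ be $\lambda$-wide.
	\begin{enumerate}[label=$\mathrm{(\alph*)}$]
		\item\label{cover} If $\kappa\lambda<1$, then $E+\Z^m=\R^m$.
		\item\label{cut} If $\kappa\lambda\geq1$, then $E\cap(X+\nu)$ is
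		$(\sqrt{357}\,\lambda)$-wide for some $\nu\in\Z^m$.
	\end{enumerate}
\end{lemma}

Both parts come from the following theorem. An elementary proof, with a larger
constant, was later given by Karingula and Lovett \cite{KL}.

\begin{thm}[Guo, Fang and Lu {\cite[Theorem 1.1]{GFL}}]\label{komlos}
	Let $v_1,\dots,v_n\in\R^d$ satisfy $|v_i|\leq1$, where $n$ and $d$ are
	arbitrary. There are signs $\sigma_i\in\{-1,1\}$ such that
	$|\sum_i\sigma_iv_i|_\infty<\kappa$.
\end{thm}

We pass from signs to lattice points by the binary rounding argument of
Lov\'asz, Spencer and Vesztergombi \cite{LSV}.

\begin{lemma}\label{rounding}
	If $\|M\|_\op\leq\lambda$ and $y\in\R^m$, there is $\nu\in\Z^m$ with
	$\nu_i\in\{\lfloor y_i\rfloor,\lceil y_i\rceil\}$ for all $i$ and
	$|M(y-\nu)|_\infty\leq\kappa\lambda$.
\end{lemma}

\begin{proof}
	There are finitely many candidates for $\nu$, so by approximation we may
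	suppose that $y\in2^{-j}\Z^m$ for some $j\geq1$. The columns of $M$ have norm
	at most $\lambda$. Apply Theorem~\ref{komlos} to those columns for which
	$2^jy_i$ is odd, and add $\sigma_i2^{-j}$ to the corresponding coordinates
	of $y$. The new vector belongs to $2^{-j+1}\Z^m$, its coordinates remain in
	the intervals $[\lfloor y_i\rfloor,\lceil y_i\rceil]$, and $My$ has changed
	by at most $2^{-j}\kappa\lambda$ in the maximum norm. Repeat until an
	integer vector is reached, and sum the errors.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{wide}]
	Let $E\supset x+\Pi(M)$ with $\|M\|_\op\leq\lambda$. For \ref{cover}, take
	any $z\in\R^m$ and apply Lemma~\ref{rounding} to $y=x-z$. It gives
	$\nu\in\Z^m$ with $z+\nu\in x+\Pi(M)$.

	For \ref{cut}, put $\delta=3/(7\kappa\lambda)<\frac12$. If
	$\dist(x_i,\Z)<\delta$, write $x_i=l_i-\delta+2\delta y_i$ with $l_i\in\Z$
	and $0<y_i<1$. For the other indices put $y_i=0$. Let $\nu'$ be the rounding
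	of $y$ given by Lemma~\ref{rounding} and set $x'=x+2\delta(\nu'-y)$. Then
	\[
		\dist(x'_i,\Z)\geq\delta\ \text{ for every } i,\qquad
		|M(x'-x)|_\infty\leq2\delta\kappa\lambda=\tfrac67 .
	\]
	Consider the stacked matrix
	\[
		M'=\begin{pmatrix}7M\\ \delta^{-1}I\end{pmatrix}.
	\]
	If $v\in\Pi(M')$, then $|Mv|_\infty<\frac17$ and $|v|_\infty<\delta$. The
	first inequality gives $x'+v\in E$. The second shows that $x'+v$ lies in the
	same cube $X+\nu$ as $x'$. It remains to note that
	\[
		\|M'\|_\op^2\leq49\lambda^2+\delta^{-2}=(49+98\pi)\lambda^2<357\lambda^2.
		\qedhere
	\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
	Let $E\subset X$ be $\lambda$-wide. Since $B\,\Pi(M)=\Pi(MB^{-1})$, the set
	$BE+b$ is $(\lambda/19)$-wide. We have
	$\sqrt{357}/19=(1-4/361)^{1/2}<\exp(-1/200)$. So by Lemma~\ref{wide}, either
	$T(E)=X$ or $T(E)$ is $(\exp(-1/200)\lambda)$-wide. The first alternative
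	holds whenever $\lambda\leq2$, because $2\kappa<19$. In particular $T(X)=X$.

	Now start from $E=D$ and $\lambda=\sqrt m/r$, and let
	$n\geq200\log(\sqrt m/r)$. Either $T^{n-1}(D)=X$, or this set is
	$\exp(1/200)$-wide. In both cases $T^n(D)=X$.
\end{proof}

For the corollary we use the method of lower bounds of Lasota and Yorke
\cite{LY}.

\begin{proof}[Proof of Corollary A]
	Let $p$ and $C_0$ be as in Lemma~\ref{LY} and put $r=1/(6C_0)$. By
	Theorem~\ref{thm-A} there is $n_1$ such that $T^{n_1}$ maps every ball of
	radius $r$ in $X$ onto $X$. Let $\varphi$ be a simple density. For large $n$
	we can write $\cL^{np}\varphi=\sum c_i1_{K_i}$ with
	$\sum c_i\area(\partial K_i)\leq3C_0$.

	The volume of a bounded convex set is at most its inradius times its
	boundary area. Hence the sets $K_i$ containing no ball of radius $r$
	contribute at most $\frac12$ to $\sum c_i\vol(K_i)=1$. Since
	$\vol(K_i)\leq1$, the coefficients of the remaining sets add up to at least
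	$\frac12$. Each of these sets is mapped onto $X$ by $T^{n_1}$. Therefore
	\begin{equation}\label{lower}
		\cL^{np+n_1}\varphi\geq c_*:=\tfrac12|\det B|^{-n_1}
		\quad\text{almost everywhere, for all large } n.
	\end{equation}

	For $\psi\in L^1$ with zero integral, let
	$\Lambda(\psi)=\lim_n\|\cL^n\psi\|_1$. By \eqref{lower} we have
	$\Lambda(\varphi_1-\varphi_2)\leq2(1-c_*)$ for simple densities, and by
	approximation for all densities. Splitting $\psi$ into its positive and
	negative parts gives $\Lambda(\psi)\leq(1-c_*)\|\psi\|_1$. Applying this to
	$\cL^n\psi$ and letting $n\to\infty$, we find that $\Lambda(\psi)=0$.

	By Lemma~\ref{existence} there is an invariant density $h$. We have shown
	that $\cL^n\varphi\to h$ for every density $\varphi$. So $h$ is unique, and
	$h\geq c_*$ by \eqref{lower}.
\end{proof}

\begin{rmk}
	The proof of Theorem~\ref{thm-A} treats one iterate at a time. It applies
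	without change to compositions of different maps satisfying
	\eqref{nineteen}.
\end{rmk}

\section{Proof of Theorem~\ref{thm-B}}

Put $k=m-1$, so that $k\geq N(q-1)\geq3$. We start from an automorphism of
$\T^k$ with a single expanding direction. A small change in its matrix creates
$k$ families of discontinuities, which can be placed so as to trap short
unstable segments. One more coordinate is then used to move all the contracting
eigenvalues to the circle of radius $\beta$, as in the pole placement of linear
control theory. This leaves the traps intact. The main work is to prove that
neighbourhoods of somewhat longer unstable segments cover the whole space.

\subsection{The construction}
The polynomial $z^k-qz^{k-1}+1$ has a root $\gamma\in(q-1,q)$, and
\begin{equation}\label{gamma}
	q-\gamma=\gamma^{1-k}<(q-1)^{1-k}.
\end{equation}
It factors as $(z-\gamma)\sum_{i=0}^{k-1}a_iz^i$, where $a_{k-1}=1$ and
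$a_i=-\gamma^{-i-1}$ for $i\leq k-2$. Since $\gamma>3$,
\begin{equation}\label{small-a}
	\sum_{i=0}^{k-2}|a_i|<\frac12 .
\end{equation}
So all other roots lie in the open unit disc. The polynomial is irreducible over
$\mathbb Q$, since a non-constant monic integer factor not vanishing at $\gamma$
would have a non-zero constant term of modulus less than one.

Coordinates in $\R^k$ are numbered from $0$ to $k-1$. Let
\[
	Ax=(x_1,\dots,x_{k-1},\,qx_{k-1}-x_0)
\]
and
\[
	a=(a_0,\dots,a_{k-1}),\qquad e=(1,\gamma,\dots,\gamma^{k-1}),\qquad
	f=(0,\dots,0,1).
\]
Then $Ae=\gamma e$ and $\R^k=\R e\oplus E^s$, where $E^s$ is the stable space of
$A$. By irreducibility the coordinates of $e$ are rationally independent, so
$\R e$ is dense in $\T^k$. The map $P:\R^k\to\R^{k-1}$ given by
$Px=(x_{i+1}-\gamma x_i)_{i=0}^{k-2}$ is onto, with kernel $\R e$.

Let $\eps>0$ be a parameter, which will be taken small in terms of $k$, $q$ and
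$\theta$. Define
\[
	A_\eps x=Ax+\eps\gamma\Big(\sum_ix_i\Big)e,\qquad
	\beta=\gamma+\eps\gamma\sum_{i=0}^{k-1}\gamma^i .
\]
Then $A_\eps e=\beta e$. We suppose that $\beta<q$, so that item a) of
Theorem~\ref{thm-B} follows from \eqref{gamma}. For $(x,s)\in\R^k\times\R$, let
$W(x,s)$ be the vector $V=(v_0,\dots,v_{k-1})$ determined by
\[
	(v_0,\dots,v_{k-2})=\eps^{-2}Px,\qquad a\cdot V=s .
\]
The linear map $W$ is onto and its kernel is spanned by $(e,0)$. Put
\[
	C(v_0,\dots,v_{k-1})=(v_1,\dots,v_{k-1},-\beta^kv_0)
\]
and
\[
	B(x,s)=\big(A_\eps x+\eps^2sf,\ a\cdot CW(x,s)\big).
\]
Our map is
\[
	T(x,s)=B(x,s)+(b,0)\bmod\Z^m\quad\text{on}\quad
	X=[0,1)^k\times[-\tfrac12,\tfrac12),
\]
where $b\in\R^k$ will be chosen in \eqref{def-b}. We have
\begin{equation}\label{intertwine}
	WB=CW.
\end{equation}
Indeed, the sum $\sum_{i\leq k-2}a_i(Px)_i$ telescopes to
$x_0-(q-\gamma)x_{k-1}$, by \eqref{gamma}. It follows that
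$\eps^{-2}P(A_\eps x+\eps^2sf)=(v_1,\dots,v_{k-1})$. So $WB(x,s)$ and $CW(x,s)$
have the same first $k-1$ entries. They also have the same scalar product with
$a$, by the definition of $B$, and hence they are equal.

\begin{lemma}\label{similarity}
	There is a Euclidean norm $\|\cdot\|$ on $\R^m$ which $B$ multiplies by
	$\beta$, and for which $\|(e,0)\|=1$ and $w(X)\geq\frac12\gamma^{1-k}$.
\end{lemma}

\begin{proof}
	We have $B(e,0)=\beta(e,0)$. By \eqref{intertwine}, the characteristic
	polynomial of $B$ is $(z-\beta)(z^k+\beta^k)$. Thus $\beta$ is a simple
	eigenvalue, and there is a linear form $\ell$ with $\ell\circ B=\beta\ell$
	and $\ell(e,0)=1$. The map $C$ multiplies the quadratic form
	$\sum_i\beta^{-2i}v_i^2$ by $\beta^2$. So for every $R>0$ the formula
	\[
		\|z\|^2=\ell(z)^2+R\sum_{i=0}^{k-1}\beta^{-2i}W(z)_i^2
	\]
	defines a norm which $B$ multiplies by $\beta$, with $\|(e,0)\|=1$. As
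	$R\to\infty$, the closed unit balls decrease to the segment between
	$\pm(e,0)$. For large $R$, all coordinates are therefore bounded in modulus
	by $2\gamma^{k-1}$ on the unit ball. Then $X$ contains an open ball of
	diameter $\frac12\gamma^{1-k}$.
\end{proof}

\subsection{The traps}
Put $\sigma=(q-\gamma)/2$ and $\Delta=\gamma(q-1)/(\gamma-1)$. Then
\begin{equation}\label{spacing}
	\Delta>q,\qquad \gamma(\Delta-q+1)=\Delta .
\end{equation}
Let $t_0,\dots,t_{k-1}$ be a list consisting of the $N(q-1)$ numbers
\[
	l\Delta+i,\qquad 0\leq l<N,\quad 1\leq i\leq q-1,
\]
followed by $k-N(q-1)$ copies of $N\Delta+1$. Define $x^*\in\R^k$ and $b$ by
\begin{equation}\label{def-b}
	x^*_i=-\eps\gamma^it_i,\qquad b=x^*-Ax^*+\eps(\sigma-k\gamma)e .
\end{equation}
Let $f^s$ be the component of $f$ in $E^s$. Fix a bounded open neighbourhood $Y$
of the origin in $E^s$, independent of $\eps$, such that $AY+sf^s\subset Y$
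whenever $|s|\leq\frac12$. A large ball for a norm contracted by $A$ will do.
For $0\leq l<N$, let $U_l$ be the projection to $\T^m$ of
\[
	\{(x^*+\eps te+\eps^2y,\ s):\ l\Delta<t<l\Delta+q,\ y\in Y,\ s\in\R\}.
\]
These sets are open and non-empty. For small $\eps$ their first $k$ coordinates
are all close to zero, so their total measure is less than one, and they are
pairwise disjoint because $\Delta>q$.

\begin{lemma}\label{trap}
	If $\eps$ is small, then $T(U_l)\subset U_l$ for every $l$.
\end{lemma}

\begin{proof}
	The constants implicit in $O(\cdot)$ below depend only on $k$ and $q$. Let
	$(x,s)\in X$ represent a point of $U_l$, with $x$ congruent to
	$\tilde x=x^*+\eps te+\eps^2y$. Then
	\[
		\tilde x_i=\eps\gamma^i\big(t-t_i+O(\eps)\big).
	\]
	Let $j$ be the number of non-negative coordinates of $\tilde x$. By the
	choice of the $t_i$,
	\begin{equation}\label{count}
		j=l(q-1)+j',\qquad\text{where}\quad
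		-O(\eps)\leq t-l\Delta-j'\leq1+O(\eps).
	\end{equation}
	The point $x$ is obtained from $\tilde x$ by adding $1$ to each negative
	coordinate. Hence $Ax\equiv A\tilde x \bmod \Z^k$ and
	$\sum_ix_i=k-j+O(\eps)$. Using \eqref{def-b}, we get
	\[
		A_\eps x+\eps^2sf+b\equiv x^*+\eps t'e+\eps^2(Ay+sf^s),
		\qquad t'=\gamma(t-j)+\sigma+O(\eps).
	\]
	Here $Ay+sf^s\in Y$. By \eqref{spacing},
	\[
		t'=l\Delta+\sigma+\gamma(t-l\Delta-j')+O(\eps).
	\]
	So \eqref{count} places $t'$ within $O(\eps)$ of
	$[l\Delta+\sigma,\,l\Delta+q-\sigma]$. As $\sigma>0$ does not depend on
	$\eps$, we conclude that $l\Delta<t'<l\Delta+q$.
\end{proof}

\subsection{The covering property}
Property $(S_\theta)$ will be deduced from:

\begin{prop}\label{segments}
	Suppose that $\eps$ is small in terms of $k$ and $q$. If an open set
	$D\subset\T^m$ contains the projection of a segment
	$\{(x^0+te,s^0):|t|\leq3k\eps\}$, then $T^n(D)=X$ for all large $n$.
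\end{prop}

We build an orbit from $D$ to a given point in two stages. First we ignore the
last coordinate and find an approximate orbit which stays away from the
discontinuities. This is possible because all jumps along an unstable line point
backwards, so that the images of consecutive branches overlap.

\begin{lemma}\label{reference}
	Suppose that $k\eps<\gamma^{1-k}$, and let $\delta>0$. For all large $n$ the
	following holds. Given $x^0,x'\in\R^k$, there are $\xi_0,\dots,\xi_n\in\R^k$
	such that
	\begin{enumerate}[label=$\mathrm{(\alph*)}$]
		\item $\xi_j\in[\eps/4,1-\eps/4]^k$ and
		$\xi_{j+1}\equiv A_\eps\xi_j+b \bmod\Z^k$ for $0\leq j<n$;
		\item $\xi_0\equiv x^0+u_0e \bmod \Z^k$ with $|u_0|\leq2k\eps$, and
		$|\xi_n-x'|<\delta$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Write $\{\cdot\}$ for the fractional part, taken coordinatewise. For
	$x\in\R^k$ we have
	\[
		A_\eps\{x+te\}\equiv Ax+g_x(t)e,\qquad
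		g_x(t)=\gamma t+\eps\gamma\sum_i\{x_i+t\gamma^i\}.
	\]
	The function $g_x$ is piecewise affine with slope $\beta$. It has a jump of
	size $-\eps\gamma$ for each pair $(i,t)$ with $x_i+t\gamma^i\in\Z$. Remove
	from $\R$ the open intervals of radius $\eps/4$ around the jumps, and call
	the remaining closed set $G_x$. For $t\in G_x$ we have
	$\{x+te\}\in[\eps/4,1-\eps/4]^k$.

	We claim that $g_x(G_x)=\R$. Jumps with the same index $i$ are at least
	$\gamma^{1-k}>k\eps$ apart, so a component of $\R\setminus G_x$ contains at
	most $k$ jumps, counted with multiplicity. If such a component $(t_-,t_+)$
	contains $\nu$ jumps, its length is at most $\nu\eps/2$. Since
	$\beta<2\gamma$,
	\[
		g_x(t_+)-g_x(t_-)\leq\nu\eps(\beta/2-\gamma)<0 .
	\]
	Given $u\in\R$, let $t$ be the largest element of $G_x$ with $g_x(t)\leq u$.
	It exists because $g_x$ is continuous on $G_x$ and $g_x(t)-\gamma t$ is
	bounded. Suppose that $g_x(t)<u$. Either $t$ is accumulated from the right
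	by points of $G_x$, or it is an endpoint $t_-$ as above. Both cases
	contradict maximality, and the claim follows.

	Put $p_0=x^0$ and $p_{j+1}=Ap_j+b$. As $\R e$ is dense in $\T^k$, there is
	$L$, independent of $n$, $x^0$ and $x'$, and $|u_n|\leq L$ such that
	$p_n+u_ne$ is congruent to a point $\xi_n$ with $|\xi_n-x'|<\delta$. For
	$j=n-1,\dots,0$ choose $u_j\in G_{p_j}$ with $g_{p_j}(u_j)=u_{j+1}$, and set
	$\xi_j=\{p_j+u_je\}$. Then (a) holds. Moreover
	$|u_j|\leq|u_{j+1}|/\gamma+k\eps$, so
	$|u_0|\leq\gamma^{-n}L+\frac32k\eps$. This gives (b) for large $n$.
\end{proof}

The second stage corrects the orbit in the directions transverse to $(e,0)$. By
\eqref{intertwine}, these are governed by $C$.

\begin{lemma}\label{transverse}
	Let $|s^0|<\frac12$ and let $\mathcal O$ be a neighbourhood of $s^0f$ in
	$\R^k$. For all large $n$ the following holds. Let
	$\omega_0,\dots,\omega_{n-1}$ be any real numbers, and let $V_n\in\R^k$ be
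	any vector whose first $k-1$ entries have modulus at most $\beta^{-k}$. Then
	there are $V_0\in\mathcal O$ and $V_1,\dots,V_{n-1}\in\R^k$ such that, for
	$0\leq j<n$,
	\begin{equation}\label{admissible}
		V_{j+1}\in CV_j+(\omega_j+\Z)f,\qquad |a\cdot V_j|<\tfrac12,\qquad
		|V_j|_\infty\leq1 .
	\end{equation}
\end{lemma}

\begin{proof}
	Let $\Sigma=\{V:|a\cdot V|<\frac12\}$. We may suppose that
	$\mathcal O\subset\Sigma\cap[-1,1]^k$. The third condition in
	\eqref{admissible} then follows from the first two, by induction and
	\eqref{small-a}.

	We begin by iterating forwards. Consider the boxes
	\[
		Q(V,\rho)=V+\prod_{i=0}^{k-1}(-\rho\beta^i,\rho\beta^i).
	\]
	We have $CQ(V,\rho)=Q(CV,\beta\rho)$. The scalar product with $a$ maps
	$Q(V,\rho)$ onto an open interval of length $2\alpha\rho$, where
	$\alpha=\sum_i|a_i|\beta^i<\beta^k$. The interval corresponding to
	$CQ(V,\rho)+\omega_jf$ has length $2\alpha\beta\rho$. So it contains an open
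	subinterval of length $\min\{\alpha\beta\rho,1\}$ disjoint from
	$\frac12+\Z$. This subinterval is the image of a smaller box, contained in
	$CQ(V,\rho)+\omega_jf$, with parameter
	\[
		\rho'=\min\{\beta\rho/2,\ 1/(2\alpha)\}.
	\]
	Since $a\cdot f=1$, translation by an integer multiple of $f$ takes the
	smaller box into $\Sigma$.

	Start with a box in $\mathcal O$ and repeat this step. As $\beta>2$, after a
	number $n_1$ of steps which does not depend on the $\omega_j$ we reach a box
	\[
		Q^*=Q(V^*,1/(2\alpha))\subset\Sigma.
	\]
	Every point of $Q^*$ is the last term $V_{n_1}$ of a sequence which starts in
	$\mathcal O$ and satisfies \eqref{admissible} for $j<n_1$. In particular
	$|V^*|_\infty\leq1$. Moreover $a\cdot V^*=0$, because $a\cdot Q^*$ has
	length one.

	Now we work backwards from $V_n$. Let $(y_j)_{j\geq n_1}$ be the sequence
	which begins with the entries of $V^*$ and satisfies $\sum_ia_iy_{j+i}=0$
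	for all $j\geq n_1$. By \eqref{small-a},
	$|y_j|\leq2^{-\lfloor(j-n_1)/k\rfloor}$. Suppose that $n\geq n_1+k$ and
	$2^{-\lfloor(n-n_1)/k\rfloor}\leq\beta^{-k}$. Write
	$V_n=(v_n,\dots,v_{n+k-1})$, and for $j=n-1,\dots,n_1$ choose $v_j$ with
	\[
		v_{j+k}+\beta^kv_j\in\omega_j+\Z,\qquad |v_j-y_j|\leq\tfrac12\beta^{-k}.
	\]
	The vectors $V_j=(v_j,\dots,v_{j+k-1})$, for $n_1\leq j<n$, satisfy the
	first condition in \eqref{admissible}. We have $|v_j-y_j|\leq2\beta^{-k}$
	for $n_1\leq j\leq n+k-2$, and therefore
	$|a\cdot V_j|\leq3\beta^{-k}<\frac12$ for $n_1\leq j<n$. Finally
	$V_{n_1}\in Q^*$, since $\alpha<\beta^k$. So the sequence extends back to a
	point $V_0\in\mathcal O$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{segments}]
	Since $D$ is open, we may suppose that $|s^0|<\frac12$. For $V\in\R^k$, let
	$\iota V\in\R^k$ be the unique vector with $(\iota V)_0=0$ whose image under
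	$P$ consists of the first $k-1$ entries of $V$. Choose a neighbourhood
	$\mathcal O$ of $s^0f$ such that, modulo $\Z^m$,
	\begin{equation}\label{in-D}
		(x^0+te+\eps^2\iota V,\ a\cdot V)\in D
		\quad\text{whenever } |t|\leq3k\eps \text{ and } V\in\mathcal O.
	\end{equation}
	Choose $\delta>0$ so that $|x|<\delta$ implies $|x|_\infty\leq\eps^2$ and
	$|Px|_\infty\leq\eps^2\beta^{-k}$. Let $n$ be large enough for
	Lemmas~\ref{reference} and \ref{transverse}, and let $(x',s')\in X$ be
	arbitrary.

	Take $\xi_0,\dots,\xi_n$ from Lemma~\ref{reference}. Apply
	Lemma~\ref{transverse} with $\omega_j$ equal to the last coordinate of
	$B(\xi_j,0)$ and with $V_n=W(x'-\xi_n,s')$. Define real numbers
	$\tau_n,\dots,\tau_0$ by
	\[
		\tau_n=\eps^{-2}(x'-\xi_n)_0,\qquad
		\beta\tau_j=\tau_{j+1}-(A_\eps\iota V_j)_0 ,
	\]
	and put
	\[
		\zeta_j=\tau_je+\iota V_j,\qquad s_j=a\cdot V_j,\qquad
		z_j=(\xi_j+\eps^2\zeta_j,\ s_j).
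	\]
	Then $W(\eps^2\zeta_j,s_j)=V_j$ and $z_n=(x',s')$.

	We have $|\tau_n|\leq1$, $\beta>3$, and $|V_j|_\infty\leq1$ for $j<n$. So
	all the $|\tau_j|$ and $|\zeta_j|_\infty$ are bounded by a constant $K$
	depending only on $k$ and $q$. We require $K\eps<\frac14$. Then $z_j\in X$
	for $j<n$, by Lemma~\ref{reference}(a) and \eqref{admissible}. Also
	$z_0\in D$, by \eqref{in-D} with $t=u_0+\eps^2\tau_0$.

	It remains to check that $T(z_j)=z_{j+1}$ for $j<n$. We have
	\[
		A_\eps\zeta_j+s_jf=\zeta_{j+1}.
	\]
	Indeed, the two sides have the same image under $P$, by \eqref{intertwine}
	and \eqref{admissible}, and the same coordinate of index $0$, by the
	definition of $\tau_j$. Together with Lemma~\ref{reference}(a), this shows
	that $Bz_j+(b,0)$ and $z_{j+1}$ agree modulo one in the first $k$
	coordinates. The last coordinate of $Bz_j$ is $\omega_j+a\cdot CV_j$, which
	by \eqref{admissible} is congruent to $a\cdot V_{j+1}=s_{j+1}$. Hence
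	$T^n(z_0)=(x',s')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
	Take $\eps$ small enough for all of the above, and such that
	$3k\eps<\theta\gamma^{1-k}/4$. By Lemma~\ref{similarity}, $T$ is a rotational
	beta transformation and $3k\eps<\theta w(X)/2$. Item a) has already been
	verified, and item c) follows from Lemmas~\ref{trap} and \ref{existence}.

	For item b), cover $\T^m$ by the projections of finitely many open balls of
	radius $\theta w(X)/2$. Since $\|(e,0)\|=1$, Proposition~\ref{segments}
	applies to each of them. So there is $n$ such that each of them meets
	$T^{-n}(z)$, for every $z\in X$. Every point of $\R^m$ is then within
	distance $\theta w(X)$ of $T^{-n}(z)+\Z^m$.
\end{proof}

\section{An example}\label{example}

We finish with a family of maps covered by Theorem~\ref{thm-A} but not by the
earlier bounds. Let $m\geq512$ be a power of two and let $H$ be an $m\times m$
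Hadamard matrix. Put $B=19H/\sqrt m$ and $X=[-\frac12,\frac12)^m$, and let
$T(x)=Bx \bmod\Z^m$. Then:
\begin{enumerate}
	\item $T$ is a rotational beta transformation with $\beta=19<1+\sqrt m$;
	\item $B$ does not expand the maximum norm;
	\item there are arbitrarily small balls whose images are cut into pieces
	which all have smaller inradius than the original ball;
	\item if $D\subset X$ is a ball of radius $r$ and $T^n(D)=X$, then
	$19^n\geq\sqrt m/(5r)$.
\end{enumerate}
Items (2) and (3) show that inscribed cubes and balls need not grow from one
iterate to the next. Item (4) shows that the covering time in
Theorem~\ref{thm-A} has the right order.

Item (1) holds because $H/\sqrt m$ is orthogonal. For (2), the entries of
$B^{-1}$ are $\pm1/(19\sqrt m)$, so its operator norm for $|\cdot|_\infty$ is
$\sqrt m/19>1$. For (3), take a ball of radius $r<1/40$ whose centre is sent by
$B$ to a point of $(\frac12,\dots,\frac12)+\Z^m$. There is such a centre in the
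interior of $X$, by Lemma~\ref{wide}\ref{cover}, so the ball lies in $X$ when
$r$ is small. Its image under $B$ is cut into $2^m$ congruent orthant sectors.
The largest ball in each of them has radius $19r/(1+\sqrt m)<r$.

Finally, a ball of radius $r$ has volume at most $(5r/\sqrt m)^m$, and $T$
multiplies volumes by at most $19^m$. This proves (4).

\end{document}
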